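\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{{\cal M}}

\begin{document}
\title{Black Holes in Non-Unitary Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge theories based on $U(N+k|k)$ have been proposed as non-unitary completions of the gravity dual of $U(N)$, differing from it only at order $e^{-aN}$. We count their gauge invariant operators and show that black holes distinguish them already at relative order $1/N$. For a class of free theories that includes ${\cal N}=4$ SYM on $S^3$, the thermal partition functions agree to all orders in $1/N$ if and only if the temperature is below the deconfinement transition. There we find the exact exponent for every $k=o(N)$. Above the transition their ratio grows as $e^{kNA}$, where $A>0$ is the barrier for eigenvalue tunneling in the $U(N)$ theory. The effect persists in the coupling independent superconformal index: at large charge its entropy is the Bekenstein--Hawking entropy with $N^2$ replaced by $N^2+\frac92k(N+k)$.
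\end{abstract}

\section{Introduction}

Holography identifies the states of quantum gravity in anti-de Sitter space with the gauge invariant operators of a conformal theory \cite{malda}. Light operators describe a gas of gravitons. Operators with dimension of order $N^2$ describe black holes, and they take over the thermal ensemble at the Hawking--Page transition \cite{witten}. Their number is controlled by the trace relations of the gauge group.

Vafa \cite{vafa} observed that replacing $U(N)$ by the supergroup $U(N+k|k)$ changes the trace relations but changes no 't Hooft diagram. He proposed that backgrounds such as $AdS_5\times S^5$ therefore have non-unitary completions, labelled by $k$, which agree to all orders in $1/N$ and differ at order $e^{-aN}$. In string theory these gauge groups arise from negative branes \cite{ot,dhjv}.

The size of the difference was estimated in \cite{vafa} from one correlator in an eigenvalue integral with $k=1$. Cassia and Zabzine \cite{cz} later found that this correlator vanishes with their choice of contour. The difference between the operator algebras involves no such choice. Berele \cite{berele} and Budzik \cite{budzik} have expressed the corresponding counting functions as contour integrals. For finitely many supermatrices of fixed size, the polynomial growth of related algebras is also known \cite{gk}. To our knowledge, neither the large $N$ thermodynamics nor the black hole entropy of these theories has been determined.

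We determine both here, the first at zero coupling and the second for large BPS black holes. The outcome is that $k$ is a non-perturbative parameter only in the absence of black holes. Let $T_H$ be the deconfinement temperature of free ${\cal N}=4$ SYM on the unit $S^3$. For $1\le k\ll N$ we prove
$$
\frac{Z_{N+k|k}}{Z_N}-1\quad
\begin{cases}
=\exp\big(-N/T+o(N)\big), & T<T_H,\\
\ge cN^{-2/3}, & T=T_H,\\
=\exp\big(kNA(T)+o(kN)\big), & T>T_H,
\end{cases}
$$
with $A(T)>0$. For the superconformal index at charge $j\to\infty$ we prove, for all $N$ and $k$, that the entropy is
$$
S_{N+k|k}(j)\sim\frac{\pi}{2\cdot3^{1/6}}\Big(N^2+\frac92k(N+k)\Big)^{1/3}j^{2/3}.
$$
The case $k=0$ is the known entropy of large BPS black holes in $AdS_5$ \cite{ckkn,honda,arash,murthy}. What is new is the dependence on $k$.

Section 2 reviews the counting of operators. Section 3 states the results and explains the mechanism behind them. Section 4 proves them using supermatrix models, and section 5 discusses their scope and some open questions.

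\section{$U(N+k|k)$ supergroups and their invariants}

Throughout, $N\ge1$ and $m=N+k$. All fields are in the adjoint representation. As in \cite{vafa,budzik}, the gauge invariant operators are the polynomials in supertraces of the letters, that is, of the fields and their derivatives. A partition function always means a trace over this space of operators.

Let $z_B(x)$ and $z_F(x)$ count the bosonic and fermionic letters, with $x=e^{-1/T}$. For the thermal partition function put
$$f_n=z_B(x^n)+(-1)^{n+1}z_F(x^n).$$
For an index with single letter index $f(q)$, put $f_n=f(q^n)$.

The invariant endomorphisms of $({\bf C}^{m|k})^{\otimes r}$ form the algebra $\bigoplus_\lambda{\rm End}(S^\lambda)$. Here $S^\lambda$ runs over the irreducible representations of the symmetric group $S_r$ with $\lambda_{m+1}\le k$ \cite{sergeev,br}. Tensoring with $r$ letters and taking $S_r$ invariants gives
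\begin{equation}\label{count}
Z_{m|k}=\sum_{\lambda_{m+1}\le k}w_\lambda,\qquad
w_\lambda=\sum_{\kappa\vdash|\lambda|}\frac{f_\kappa}{z_\kappa}\,\chi^\lambda(\kappa)^2 .
\end{equation}
In this formula $\chi^\lambda$ is the character of $S^\lambda$, $f_\kappa=\prod_if_{\kappa_i}$, and $z_\kappa=\sum_\lambda\chi^\lambda(\kappa)^2$.

Define the {\it depth} of $\lambda$ to be the least $d\ge0$ with $\lambda_{N+d+1}\le d$. Then $Z_{m|k}$ is the sum over diagrams of depth at most $k$, and $Z_N=Z_{N|0}$. We write $Z^+_{m|k}$ for the sum over depth exactly $k$, so that
\begin{equation}\label{layers}
Z_{N+k|k}=\sum_{d=0}^kZ^+_{N+d|d}.
\end{equation}
The Casimir relation used in \cite{vafa} is the single column with $N+1$ boxes. It is the smallest diagram of depth one.

For variables $u_1,\dots,u_m$ and $v_1,\dots,v_k$ let $p_n=\sum_au_a^n-\sum_bv_b^n$. The hook Schur functions are defined by $p_\kappa=\sum_\lambda\chi^\lambda(\kappa)s_\lambda(u/v)$, and they vanish for depth greater than $k$. For depth $d\le k$, Moens and Van der Jeugt \cite{mvdj} proved
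\begin{equation}\label{det}
\frac{\prod_{a<a'}(u_a-u_{a'})\prod_{b<b'}(v_b-v_{b'})}{\prod_{a,b}(u_a-v_b)}\;s_\lambda(u/v)
=\pm\det\begin{pmatrix}(u_a-v_b)^{-1}&u_a^{\lambda_s+N-s}\\ v_b^{\lambda'_t-N-t}&0\end{pmatrix},
\end{equation}
where $1\le s\le N+d$, $1\le t\le d$, and $\lambda'$ is the transposed diagram. For $d=k$ this is the factorization \cite{br}
\begin{equation}\label{fact}
s_\lambda(u/v)=s_\xi(u)\,s_\zeta(-v)\prod_{a,b}(u_a-v_b),\qquad \xi_a=\lambda_a-k,\quad\zeta_b=\lambda'_b-m .
\end{equation}

Let $dU$ and $dV$ be the normalized Haar measures of $U(m)$ and $U(k)$, with eigenangles $\theta_a$ and $\phi_b$. Put $G(\alpha)=\sum_{n\ge1}f_n\cos(n\alpha)/n$. For any $\eta>0$ with $\sum|f_n|e^{n\eta}<\infty$,
\begin{equation}\label{mw}
Z^+_{m|k}=\int dU\,dV\;
e^{\sum_{a,a'}G(\theta_a-\theta_{a'})+\sum_{b,b'}G(\phi_b-\phi_{b'})}
\prod_{a,b}\frac{e^{-2G(\theta_a-\phi_b+i\eta)}}{2-2\cos(\theta_a-\phi_b+i\eta)} .
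\end{equation}
This is the integral of \cite{berele,budzik}; see also section 5.2 of \cite{bg}. We include a derivation for completeness.

Put $u_a=e^{i\theta_a}$ and $v_b=e^{\eta+i\phi_b}$. The exponentials combine into $\sum_\kappa(f_\kappa/z_\kappa)\,p_\kappa(u/v)\,p_\kappa(u^{-1}/v^{-1})$. We must therefore integrate $s_\lambda(u/v)\,s_{\tilde\lambda}(u^{-1}/v^{-1})$ against
$$\prod_{a,b}\frac{-u_a/v_b}{(1-u_a/v_b)^2}.$$
If both diagrams have depth $k$, then (\ref{fact}) gives $\delta_{\lambda\tilde\lambda}$. If $\lambda$ has smaller depth, then $\lambda'_k<m$, so $s_\lambda$ contains only characters $s_\zeta(v)$ with $\zeta_k<m$. The other factors are $\prod_bv_b^{-m}$ times a symmetric power series in $v^{-1}$, so the $V$ integral vanishes. If $\tilde\lambda$ has smaller depth, then $\tilde\lambda_m<k$, and the $U$ integral vanishes in the same way because of the factor $\prod_au_a^k$. This proves (\ref{mw}).

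\section{Black holes in non-unitary holography}

Consider first a free theory at temperature $T$ with at least two letters. We assume that the lowest letter energy $\Delta_0$ is positive and is attained by a boson, and that all $f_n\ge0$. Then
$$0\le f_n\le f_1\,x^{(n-1)\Delta_0}.$$
These assumptions hold for pure Yang--Mills theory on $S^3$ and for bosonic matrix oscillators. They also hold for ${\cal N}=4$ SYM, where $\Delta_0=1$ and
$$z_B\pm z_F=\frac{2x(3\mp\sqrt x)}{(1\mp\sqrt x)^3}.$$
The $U(N)$ theory deconfines at the temperature $T_H$ where $f_1=1$. This is the zero coupling form of the Hawking--Page transition \cite{sundborg,ammpv}.

Put $K(\alpha)=-\log|2\sin(\alpha/2)|$ and $W=K-G$. For a probability measure $\mu$ on the circle, with moments $\mu_n=\int e^{in\theta}d\mu$, the planar action of the $U(N)$ holonomy is
\begin{equation}
{\cal S}(\mu)=\iint W(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta')=\sum_{n\ge1}\frac{1-f_n}{n}|\mu_n|^2 .
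\end{equation}
This functional is lower semicontinuous. Let $-F(T)$ be its minimum and $\M$ the compact set of minimizers. Define
\begin{equation}
\Phi_\mu=2F+2\,W*\mu,\qquad A(T)=\sup_{\mu\in\M}\max_\theta\Phi_\mu(\theta).
\end{equation}
We will see that for $\mu\in\M$ the function $\Phi_\mu$ is continuous, non-negative, and zero on the support of $\mu$. Thus $N\Phi_\mu(\theta)$ is the action needed to move one eigenvalue to $\theta$, and $A$ is the height of the barrier in the gap. We do not assume that the minimizer is unique up to rotation.

\medskip\noindent{\bf (A)} {\it Fix $T$ and let $N\to\infty$ with $1\le k=o(N)$. Then}
\begin{equation}\label{main}
\log\frac{Z_{N+k|k}}{Z_N}=kN\big(A(T)+o(1)\big).
\end{equation}
{\it Moreover:}
\begin{itemize}\itshape
\item[(i)] For $T<T_H$ we have $A=0$ and $\log(Z^+_{N+k|k}/Z_N)=-kN(\Delta_0/T+o(1))$. In particular $Z_{N+k|k}/Z_N-1=e^{-N(\Delta_0/T+o(1))}$.
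\item[(ii)] For $T=T_H$ we have $A=0$, but $Z_{N+k|k}/Z_N-1\ge cN^{-2/3}$ with $c>0$.
\item[(iii)] For $T>T_H$ we have $A>2F>0$. For ${\cal N}=4$ SYM, $F\sim\pi^4T^3/3$ and $A\sim4\pi^4T^3/3$ as $T\to\infty$.
\end{itemize}

Since $\log Z_N\sim N^2F$ above $T_H$, the free energies there differ at relative order $k/N$. The difference is visible in the thermal energy $E$, which is the one point function of a light operator, the stress tensor. Indeed the left side of (\ref{main}) equals $\int_0^T(E_{N+k|k}-E_N)\,dT'/T'^2$.

To go beyond zero coupling we use the superconformal index of ${\cal N}=4$ SYM \cite{kmmr}, in the normalization of \cite{murthy}:
\begin{equation}
{\cal I}_{m|k}(q)=\sum_jD_{m|k}(j)\,q^j,\qquad f(q)=1-\frac{(1-q^2)^3}{(1-q^3)^2}.
\end{equation}
It is the Euler characteristic of the complex formed by the gauge invariant operators and a supercharge. Interactions deform only the differential, so the usual argument for coupling independence applies without any positivity of norms. The coefficients oscillate, and we define the entropy by $S_{m|k}(j)=\log\max_{i\le j}|D_{m|k}(i)|$.

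\medskip\noindent{\bf (B)} {\it For every $N\ge1$ and $k\ge0$,}
\begin{equation}\label{cardy}
\lim_{j\to\infty}\frac{S_{N+k|k}(j)}{j^{2/3}}=\frac{\pi}{2\cdot3^{1/6}}\;{\cal C}^{1/3},\qquad{\cal C}=N^2+\frac92\,k(N+k).
\end{equation}

\medskip
The entropy of large BPS black holes is thus multiplied by $1+3k/2N+\cdots$. In the unitary theory this growth is fixed by the anomalies \cite{ck}, and the anomalies do not depend on $k$. So ${\cal C}/4$ plays the role of the effective central charge of a non-unitary theory in two dimensions \cite{isz}.

It may seem that these results contradict the diagrammatic argument of \cite{vafa}. That argument shows that the action for the holonomy is the same function of supertraces as it was of traces. But the range of this function's arguments has changed. For $U(N)$ the eigenvalue density is non-negative, and the black hole lies on the boundary of this constraint, because its density has a gap. The supergroup supplies $k$ eigenvalues of negative charge, which relax the constraint. A negative eigenvalue feels the inverted potential and sits at the top of the barrier. There it gains the action $NA$ that a positive eigenvalue would lose.

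The picture of opposite charges, and the suggestion that black holes may separate them, appear in \cite{vafa}. That negative eigenvalues reverse instanton actions was shown by Mari\~no, Schiappa and Schwick \cite{mss}, for sectors of the transseries of Hermitian matrix models. We show below that such a sector dominates an actual count of states.

\section{Supermatrix models}

The integrand of (\ref{mw}) is complex, and we need a term of order $N$ beneath one of order $N^2$. We first replace the integral by a positive one. We then evaluate the $U(N)$ model to the required accuracy and deduce (A). The last subsection proves (B). In the first three subsections, constants may depend on $T$.

\subsection{A positive integral}

Let $k\ge1$. For $\eta>0$ define
$$K_\eta(\alpha)=-\tfrac12\log(2\cosh\eta-2\cos\alpha)=-\frac\eta2+\sum_{n\ge1}\frac{e^{-n\eta}}n\cos n\alpha,$$
and
$$d\Omega_\eta=e^{2\sum_{a,b}K_\eta(\theta_a-\phi_b)}dU\,dV,\qquad
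Y_\eta=\int d\Omega_\eta\,\exp\sum_n\frac{f_n}n|\tr U^n-\tr V^n|^2 .$$
We claim that for small $\eta$
\begin{equation}\label{sandwich}
e^{-C\eta^2mk}\,Z^+_{m|k}\;\le\;Y_\eta\;\le\;(2m^2/\eta)^{2k}\,Z_{m|k}.
\end{equation}
The first inequality follows by taking absolute values in (\ref{mw}). Indeed $|2-2\cos(\alpha+i\eta)|=2\cosh\eta-2\cos\alpha$, and $\re G(\alpha+i\eta)=G(\alpha)+O(\eta^2)$.

The second inequality is what rules out cancellations. To prove it, put $u_a=e^{i\theta_a}$ and $v_b=e^{i\phi_b}$. Consider a finite sum $\Psi=\sum c_\lambda s_\lambda(u/v)$ over diagrams of one depth $d\le k$. Let $R$ be the prefactor on the left of (\ref{det}). Then
$$\int|\Psi|^2d\Omega_\eta=\frac{\|\Pi R\Psi\|^2}{m!\,k!},\qquad\Pi=\prod_{a,b}|u_a-v_b|\,e^{K_\eta(\theta_a-\phi_b)},$$
where the norm is that of $L^2$ of the flat probability measure on the torus.

Expand the determinant in (\ref{det}). Its terms are labelled by matchings of $k-d$ of the $u$'s with $k-d$ of the $v$'s, and there are at most $m^{2k}$ matchings. Each term is a product of $(u_a-v_b)^{-1}$ over the matched pairs, times an alternant in the unmatched $u$'s, times an alternant in the unmatched $v$'s.

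Every factor of $\Pi$ is at most $1$, and it is also at most $|u_a-v_b|/\eta$. So $\Pi$ times the product over matched pairs is bounded by $\eta^{-k}$. For a fixed matching, the products of alternants belonging to different $\lambda$ are orthogonal, with squared norm $(N+d)!\,d!\le m!\,k!$. The triangle inequality gives
$$\int|\Psi|^2d\Omega_\eta\le(m^2/\eta)^{2k}\sum_\lambda|c_\lambda|^2.$$
Now split $p_\kappa$ into its $k+1\le2^k$ depths. We obtain
$$\int|p_\kappa|^2d\Omega_\eta\le(2m^2/\eta)^{2k}\sum_{\lambda_{m+1}\le k}\chi^\lambda(\kappa)^2 .$$
Multiplying by $f_\kappa/z_\kappa\ge0$ and summing over $\kappa$ proves (\ref{sandwich}).

\subsection{The unitary model to order $N$}

We first establish the properties of $\Phi_\mu$ for $\mu\in\M$. Varying $\mu$ toward any probability measure $\nu$ of finite action gives $\int\Phi_\mu\,d\nu\ge0$. Take for $\nu$ the normalized restrictions of $\mu$. Since $\int\Phi_\mu\,d\mu=0$, it follows that $\Phi_\mu=0$ almost everywhere with respect to $\mu$.

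At a point $\theta$ where $\Phi_\mu$ vanishes, take for $\nu$ the Poisson kernel of radius $e^{-\eta}$ centered at $\theta$. This gives $((K-K_\eta)*\mu)(\theta)\le C\eta$. The function $K-K_\eta$ is positive, and it is at least $\frac12\log2$ on $[-\eta,\eta]$. Hence $\mu([\theta-\eta,\theta+\eta])\le C'\eta$. So $\mu=\rho\,d\theta/2\pi$, with $\rho$ bounded uniformly on $\M$. Consequently $\Phi_\mu$ is continuous, non-negative and zero on the support, and $A$ is finite.

Let $\mu_U$ be the normalized eigenvalue distribution of $U\in U(m)$. Let $h$ be a weakly continuous function of probability measures. We will show that for $0\le k=o(m)$
\begin{equation}\label{orderN}
\log\int dU\,e^{\sum_n\frac{f_n}n|\tr U^n|^2+mk\,h(\mu_U)}=m^2F+mk\max_\M h+o\big(m(k+1)\big).
\end{equation}
The tools are standard ones, namely Szeg\H{o}'s inequality and a change of variables.

\paragraph{Upper bound.}
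Write $I(\nu)=\sum_{n\ge1}|\nu_n|^2/n$. For a real trigonometric polynomial $\varphi$ we have
\begin{equation}\label{szego}
\int dU\,e^{m\sum_a\varphi(\theta_a)}\le\exp\Big(m^2\max_\nu\Big[\int\varphi\,d\nu-I(\nu)\Big]\Big).
\end{equation}
To see this, let $\nu$ be a maximizer and put $c=\int\varphi\,d\nu-2I(\nu)$. Varying toward a Poisson kernel of radius $r$ shows that the Poisson average of $\varphi$ satisfies
$$\varphi_r(\theta)\le c+2\re\sum_n\frac{r^n\bar\nu_n}ne^{in\theta}.$$
The Cauchy identity and orthogonality of characters give
$$\int dU\,\big|e^{\sum_nt_n\tr U^n/n}\big|^2\le e^{\sum_n|t_n|^2/n}.$$
Use this with $t_n=mr^n\bar\nu_n$ and let $r\to1$. This proves (\ref{szego}).

Now take $k=0$ in (\ref{orderN}). For a suitable $n_0=O(\log m)$, the modes $n>n_0$ contribute $O(1)$ to the exponent. For $n\le n_0$ choose a Gaussian integer $y_n$ within distance $1$ of $\tr U^n$, so that
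$$|\tr U^n|^2\le2\re(\bar y_n\tr U^n)-|y_n|^2+1 .$$
There are $e^{O(\log^2m)}$ possible sequences $(y_n)$. Apply (\ref{szego}) to each, and use $2m\re(\bar y_n\nu_n)-|y_n|^2\le m^2|\nu_n|^2$. Each sequence contributes at most $e^{m^2F+O(1)}$. Thus
$$\log Z_m\le m^2F+O(\log^2m).$$

Under Haar measure, $\mu_U$ obeys a large deviation principle with speed $m^2$ and rate function $I$ \cite{hp}. The closed set $\{h\ge\max_\M h+\varepsilon\}$ is disjoint from $\M$. By Varadhan's lemma it contributes at most $e^{m^2(F-c_\varepsilon)}$ to the integral in (\ref{orderN}), with $c_\varepsilon>0$. Its complement contributes at most $Z_m\,e^{mk(\max_\M h+\varepsilon)}$. This proves the upper bound.

\paragraph{Lower bound.}
Fix $\mu\in\M$. Let $\Theta$ be an increasing map, with $\Theta(\alpha+2\pi)=\Theta(\alpha)+2\pi$, which carries the uniform measure to $\mu$. As a trial distribution take $\theta_a=\Theta(\alpha_a)$, where the $\alpha_a$ are Haar eigenangles. Its density is
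$$\frac1{m!}\,e^{-\sum_{a\ne a'}K(\alpha_a-\alpha_{a'})}\prod_a\rho(\theta_a).$$
The pair density of the $\alpha_a$ at separation $s$ is $m^2-m{\cal F}_m(s)$, where ${\cal F}_m$ is the Fej\'er kernel. Also, the empirical measure of the $\theta_a$ tends to $\mu$ in probability. By Jensen's inequality, the left side of (\ref{orderN}) is at least
\begin{equation}\label{jensen}
\int_{-\pi}^{\pi}\big(m^2-m{\cal F}_m(s)\big)\ell(s)\frac{ds}{2\pi}+m\Big(G(0)-\int\log\rho\,d\mu\Big)+mk\big(h(\mu)+o(1)\big),
\end{equation}
where
$$\ell(s)=K(s)-\int W\big(\Theta(\alpha+s)-\Theta(\alpha)\big)\frac{d\alpha}{2\pi}.$$
The mean of $\ell$ is $-{\cal S}(\mu)=F$.

Put $\Theta_s(\alpha)=(\Theta(\alpha+s)-\Theta(\alpha))/s$. Since $G\le G(0)$,
$$\ell(s)\le G(0)+\log\frac{s}{2\sin(s/2)}+\int\log\Theta_s\,\frac{d\alpha}{2\pi}.$$
The functions $\Theta_s$ have mean $1$ and are at least $1/\sup\rho$, so their logarithms are uniformly integrable. As $s\to0$ they converge almost everywhere to $1/\rho(\Theta(\alpha))$. Hence $\ell$ is bounded above, and
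$$\limsup_{s\to0}\ell(s)\le G(0)-\int\log\rho\,d\mu.$$
The Fej\'er kernel is positive and concentrates at $s=0$. So the terms of order $m$ in (\ref{jensen}) add up to at least $-o(m)$. Choosing $\mu$ to maximize $h$ completes the proof of (\ref{orderN}).

\subsection{Thermal partition functions}

We now prove (A). Put $W_\eta=K_\eta-G$ and $h_\eta(\mu)=2\max_\theta(W_\eta*\mu)(\theta)$. The function $h_\eta$ is weakly continuous. At fixed $U$, the integral over $V$ in $Y_\eta$ is
$$\int dV\exp\Big(O(k^2)+2m\sum_b(W_\eta*\mu_U)(\phi_b)\Big)=\exp\Big(mk\big(h_\eta(\mu_U)+o(1)\big)\Big),$$
uniformly in $U$. The upper bound here is clear. For the lower bound, restrict all $\phi_b$ to an arc of length $\varepsilon$ around the maximum and use that $W_\eta$ is Lipschitz. Rescaling the angles shows that this event has Haar measure at least $(\varepsilon/2\pi)^{k^2}$, and $k^2=o(mk)$.

Apply (\ref{orderN}) to $Y_\eta$ and to $Z_N$. Since $m^2-N^2=2kN+o(kN)$,
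$$\log(Y_\eta/Z_N)=kN\big(A_\eta+o(1)\big),\qquad A_\eta=2F+\max_\M h_\eta .$$
As $\eta$ decreases to zero, $W_\eta$ increases to $W$, and so $A_\eta$ increases to $A$. The second inequality of (\ref{sandwich}) now gives the lower bound in (\ref{main}).

The first inequality gives
$$Z^+_{N+d|d}\le Z_N\,e^{dN(A+C\eta^2+o(1))}.$$
This is uniform in $1\le d\le k$, since it holds along every sequence $d=o(N)$. Sum it in (\ref{layers}), use $A\ge0$, and let $\eta\to0$. This proves (\ref{main}).

For $T\le T_H$ we have $F=0$, and every minimizer satisfies $(1-f_n)\mu_n=0$ for all $n$. Hence $A=0$. It remains to prove the finer statements.

\paragraph{Below the transition.}
The rectangle with $m$ rows and $k$ columns has depth $k$. Its Schur polynomial in the lightest boson gives $Z^+_{m|k}\ge e^{-mk\Delta_0/T}$.

For the upper bound take any $0<\eta<\Delta_0/T$ in (\ref{mw}). The numbers $c_n=e^{-n\eta}+f_n\cosh n\eta$ decay exponentially. The modulus of the product over $a,b$ is at most
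$$\exp\Big(-\eta mk+2\sum_n\frac{c_n}n|\tr U^n|\,|\tr V^n|\Big).$$
Use $2|\tr U^n||\tr V^n|\le\varepsilon|\tr U^n|^2+k^2/\varepsilon$, with $\varepsilon$ so small that $\sup_n(f_n+\varepsilon c_n)<1$. The remaining integral is a $U(m)$ partition function. Dropping the restriction on $\lambda$ in (\ref{count}) bounds it, and we get
$$Z^+_{m|k}\le e^{-\eta mk+O(k^2)}\prod_n(1-f_n-\varepsilon c_n)^{-1}.$$
In the same way $1\le Z_N\le\prod_n(1-f_n)^{-1}$. Letting $\eta\to\Delta_0/T$ proves (i). For $k=1$ this is the exponent one expects from the giant graviton expansion \cite{gge}.

\paragraph{At the transition.}
Here $f_1=1$. Keeping only $\kappa=(1^r)$ in (\ref{count}) gives
$$Z_{N+k|k}-Z_N\ge\sum_r\big[{\rm Pr}_r(\lambda'_2\le N+1)-{\rm Pr}_r(\lambda'_1\le N)\big],$$
where ${\rm Pr}_r$ is the Plancherel measure on diagrams with $r$ boxes. Every term is non-negative. For $i=1,2$, the variable $r^{-1/6}(\lambda'_i-2\sqrt r)$ converges in law to the $i$-th largest point of the Airy process \cite{boo}. The two limiting distribution functions are continuous and different. So the bracket is bounded away from zero when $r^{-1/6}(N-2\sqrt r)$ lies in a suitable interval. This happens for at least $cN^{4/3}$ values of $r$.

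We also need $Z_N\le CN^2$. Suppose that $\kappa$ has $a$ parts equal to $1$ and $l$ larger parts. Its contribution to $Z_N$ is
$$\frac{f_\kappa}{z_\kappa}\int_{U(N)}|p_\kappa|^2\,dU\le f_\kappa\min\big(1,N^{2a+2l}/a!\big).$$
For $a\ge e^2N^2$ we have $N^{2a}/a!\le e^{-a}$. So the sum of the minimum over $a$ is at most $C(1+l)N^2$. The sum of $(1+l)f_\kappa$ over partitions with no part equal to $1$ converges, because $f_n\le x^{(n-1)\Delta_0}$. This proves (ii).

\paragraph{Above the transition.}
The density $1+\cos\theta$ shows that $F\ge(f_1-1)/4>0$. The continuous function $\Phi_\mu$ has mean $2F$ on the circle and vanishes somewhere. Hence $A>2F$.

For ${\cal N}=4$ SYM we have $f_n\le CT^3/n^3$. As $T\to\infty$, the ratio $f_n/T^3$ tends to $32/n^3$ for odd $n$ and to $0$ for even $n$. So $G/T^3$ tends uniformly to a function with maximum $\pi^4/3$ at $0$ and minimum $-\pi^4/3$ at $\pi$. For $\mu\in\M$,
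$$F\le\sum_n\frac{f_n}{n}|\mu_n|^2\le G(0).$$
Trial measures on short arcs show that these inequalities are sharp at order $T^3$. Thus $F\sim\pi^4T^3/3$ and $|\mu_1|\to1$, so the minimizers approach point masses.

On the support, $K*\mu=G*\mu-F\le o(T^3)$. The same bound holds in the gaps, where $K*\mu$ is convex. Since $K\ge-\log2$, we find $\Phi_\mu=2F-2G*\mu+o(T^3)$. Its maximum is asymptotic to $4\pi^4T^3/3$. This completes the proof of (A).

\medskip
The proof of (\ref{main}) used only that the $f_n$ are non-negative and decay exponentially. It therefore also covers the familiar truncation $f_n=0$ for $n\ge2$. For $f_1>1$ the minimizer is then the gapped Gross--Witten--Wadia density \cite{ammpv}, and $A$ is its known instanton action \cite{marino}:
$$A=2\sqrt{y(y-1)}-2\,{\rm arccosh}\sqrt y,\qquad y=f_1+\sqrt{f_1^2-f_1}.$$

\subsection{The index of ${\cal N}=4$ SYM}

We now prove (B), with $N$ and $k$ fixed. We follow the treatment of the unitary case, in which a pair potential selects the saddle \cite{honda,arash} and the fluctuations form a Chern--Simons matrix integral \cite{ghlp,am}. For the supergroup both the saddle and the Chern--Simons levels change.

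Let ${\cal I}^+_{m|k}$ be the integral (\ref{mw}) with $f_n=f(q^n)$, and put $|q|=e^{-\delta}$. The explicit form of $f$ gives
\begin{equation}\label{dom}
|f(q^n)|\le C\,e^{-n\delta}/(n\delta)^2 .
\end{equation}
Choose $\eta=\delta^3$. Then $G(\alpha+i\eta)=G(\alpha)+O(\delta)$, and each denominator in (\ref{mw}) has modulus at least $\delta^6$. Up to a power of $\delta$, the integrand is therefore bounded by
\begin{equation}\label{mod}
\exp\sum_n\frac{\re f(q^n)}n|p_n|^2,\qquad p_n=\tr U^n-\tr V^n .
\end{equation}

The only poles of $f$ are double poles at $\omega=e^{2\pi i/3}$ and $\bar\omega$. Let $\psi(n)=0,1,-1$ for $n\equiv0,1,2$ modulo $3$. For $q=\bar\omega e^{-\epsilon}$ and $\epsilon\to0$,
\begin{equation}\label{pole}
\epsilon^2f(q^n)\longrightarrow\frac{i\,\psi(n)}{\sqrt3\,n^2}.
\end{equation}
The relevant pair potential is thus $g(\alpha)=\sum_n\psi(n)\cos(n\alpha)/n^3$. Put $L=4\pi^3/(81\sqrt3)$. The Fourier series of the third Bernoulli polynomial gives
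$$g(\alpha)=L-\frac{\pi\alpha^2}{6\sqrt3}\quad\Big(|\alpha|\le\frac{2\pi}3\Big),\qquad
g(\pi+\alpha)=-\frac54L+\frac{\pi\alpha^2}{3\sqrt3}\quad\Big(|\alpha|\le\frac\pi3\Big).$$
Pairs of like eigenvalues contribute $+g$, and pairs of unlike eigenvalues contribute $-g$. Therefore
\begin{equation}\label{max}
\sum_n\frac{\psi(n)}{n^3}|p_n|^2\le L\Big(m^2+k^2+\frac52mk\Big)=L\,{\cal C}.
\end{equation}
Equality holds exactly when all $\theta_a$ coincide and all $\phi_b$ lie at the antipodal point. We will show that
\begin{equation}\label{maxmod}
\lim_{\delta\to0}\delta^2\log\max_{|q|=e^{-\delta}}|{\cal I}^+_{m|k}(q)|=B,\qquad B=\frac38L\,{\cal C}=\frac{\pi^3{\cal C}}{54\sqrt3}.
\end{equation}

\paragraph{Upper bound on the whole circle.}
Take any sequence with $|q|\to1$. Pass to a subsequence along which every $b_n=\lim\delta^2\re f(q^n)$ exists. If $b_1\ne0$, then $q$ lies within $O(\delta)$ of a pole. After conjugating and passing to a further subsequence, we may assume $q=\bar\omega e^{-\epsilon}$ with $\arg\epsilon\to\gamma$. Then (\ref{pole}) gives
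$$b_n=\frac{\psi(n)}{n^2}\,b_1,\qquad b_1=\frac{\sin2\gamma\,\cos^2\gamma}{\sqrt3}.$$
So $|b_1|\le3/8$ in every case, and $b_1=3/8$ at $\gamma=\pi/6$. Applying this to the sequence $q^n$ shows that always $|b_n|\le3/(8n^2)$.

By (\ref{dom}) we may take the limit term by term in (\ref{mod}). If $b_1>0$, then (\ref{max}) bounds $\sum_nb_n|p_n|^2/n$ by $B$. If $b_1\le0$, this sum is at most $\frac38(\zeta(3)-1)(m+k)^2$. That is less than $B$, because $\zeta(3)-1<\frac14<L$ and $(m+k)^2\le{\cal C}$.

\paragraph{The saddle does not cancel.}
Take $q=\bar\omega e^{-\epsilon}$ with $\arg\epsilon=\pi/6$, and use rotation invariance to set $\theta_1=0$. Consider the region $|\theta_a|\le\frac12$, $|\phi_b-\pi|\le\frac12$. By (\ref{mod}) and the equality case of (\ref{max}), its complement contributes at most $e^{(B-c)/\delta^2}$ for some $c>0$.

Put $P(\alpha)=(2-2\cos\alpha)e^{2G(\alpha)}$. Inside the region, the integrand with respect to the flat measure is
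\begin{equation}\label{local}
\big(1+o(1)\big)\frac{e^{(m+k)G(0)}}{m!\,k!}\;\frac{\prod_{a<a'}P(\theta_a-\theta_{a'})\prod_{b<b'}P(\phi_b-\phi_{b'})}{\prod_{a,b}P(\theta_a-\phi_b)} .
\end{equation}
With $Q=e^{-3\epsilon}$, split the letters into the vector and chiral multiplets:
$$f(q^n)=-\frac{2Q^n}{1-Q^n}+3\,\frac{\omega^ne^{n\epsilon}-\omega^{-n}e^{-n\epsilon}}{4\sinh^2(3n\epsilon/2)}.$$
The first term, together with $2-2\cos\alpha$, contributes to $P$ the square of
$$2\sin\frac\alpha2\prod_{l\ge1}(1-Q^le^{i\alpha})(1-Q^le^{-i\alpha})=c(\epsilon)\,e^{-\alpha^2/6\epsilon}\sinh\frac{\pi\alpha}{3\epsilon}\;\big(1+o(1)\big).$$
This is Jacobi's modular transformation of $\vartheta_1$, and the error is uniform for $|\alpha|\le3\pi/2$.

The second term contributes a part $G_{\rm ch}$ of $G$, which is even about both $0$ and $\pi$. It satisfies
$$\epsilon^2G''_{\rm ch}(\alpha)=-3\sum_n\frac{\cos n\alpha}n\big[\omega^nH(n\epsilon)-\omega^{-n}H(-n\epsilon)\big],\qquad H(s)=\frac{s^2e^s}{4\sinh^2(3s/2)}.$$
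The function $H$ has bounded variation on the line $e^{i\pi/6}{\bf R}$, and $H(0)=1/9$. The series $\sum_n\omega^{\pm n}\cos(n\alpha)/n$ converge uniformly on closed sets that avoid $\pm2\pi/3$. By Abel summation, $\epsilon^2G''_{\rm ch}\to ig''/\sqrt3$ uniformly on such sets.

Integrate twice and combine the two contributions. Uniformly for real $\alpha=3\epsilon\sigma$ with $|\alpha|\le1$, we obtain
$$P(\alpha)=c_0\,\sinh^2(\pi\sigma)\,e^{-i\pi\sigma^2(1+o(1))+o(1)},\qquad P(\pi+\alpha)=c_\pi\,e^{2\pi i\sigma^2(1+o(1))+o(1)},$$
where $c_0$ and $c_\pi$ depend only on $\epsilon$. At fixed $\alpha\ne0$ we know that $\delta^2\log|P(\alpha)|\to\frac34g(\alpha)$. Comparison gives $\delta^2\log|c_0|\to\frac34g(0)$ and $\delta^2\log|c_\pi|\to\frac34g(\pi)$. So the constant factors in (\ref{local}) have total modulus $e^{(B+o(1))/\delta^2}$.

Put $\theta_a=3\epsilon\sigma_a$ and $\phi_b=\pi+3\epsilon\tau_b$. The Jacobian is a power of $\epsilon$. The new variables lie on $e^{-i\pi/6}{\bf R}$, where $\re(i\sigma^2)=\frac{\sqrt3}2|\sigma|^2$. By dominated convergence, the remaining integral tends to
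$$J=\int_{\sigma_1=0}d\sigma\,d\tau\prod_{a<a'}\sinh^2\pi(\sigma_a-\sigma_{a'})\prod_{b<b'}\sinh^2\pi(\tau_b-\tau_{b'})\;e^{-i\pi{\cal Q}},$$
with
\begin{align*}
{\cal Q}&=\sum_{a<a'}(\sigma_a-\sigma_{a'})^2+\sum_{b<b'}(\tau_b-\tau_{b'})^2+2\sum_{a,b}(\sigma_a-\tau_b)^2\\
&=(m+2k)\sum_a(\sigma_a-\sigma_*)^2+(k+2m)\sum_b(\tau_b-\tau_*)^2+2mk(\sigma_*-\tau_*)^2 .
\end{align*}
Here $\sigma_*$ and $\tau_*$ are the averages of the two sets of variables.

Up to a non-zero constant, $J$ is therefore the product of the Chern--Simons matrix integrals for $SU(m)$ and $SU(k)$, at shifted levels $m+2k$ and $k+2m$. For $k=0$ only the first is present. For $SU(n)$ at shifted level $l$, expand both copies of the product of sinh's by the Weyl denominator formula and do the Gaussian integral. The result is a non-zero multiple of
$$\sum_{w\in S_n}{\rm sgn}(w)\,e^{-2\pi i\,\varrho\cdot w\varrho/l}=\prod_{1\le a<a'\le n}\Big(-2i\sin\frac{\pi(a'-a)}l\Big),$$
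where $\varrho$ is the Weyl vector. This is non-zero for $l\ge n$, which holds for both factors. Hence $J\ne0$, and (\ref{maxmod}) follows.

\paragraph{The coefficients.}
The number ${\cal C}$ increases strictly with $k$. So the last term dominates (\ref{layers}), and (\ref{maxmod}) also holds for the full index ${\cal I}_{m|k}$. Cauchy's inequality with $\delta=(2B/j)^{1/3}$ gives
$$\log|D_{m|k}(j)|\le\big(s_0+o(1)\big)j^{2/3},\qquad s_0=\tfrac32(2B)^{1/3}=\frac{\pi\,{\cal C}^{1/3}}{2\cdot3^{1/6}}.$$
For this $\delta$, the function $s_0n^{2/3}-\delta n$ has its unique maximum $B/\delta^2$ at $n=j$. The terms of the index with $|n/j-1|>\varepsilon$ therefore add up to at most $e^{(B-c_\varepsilon)/\delta^2}$ in modulus, with $c_\varepsilon>0$. By (\ref{maxmod}), some $n$ with $|n/j-1|\le\varepsilon$ must then satisfy
$$\log|D_{m|k}(n)|\ge\frac{B-o(1)}{\delta^2}+\delta n\ge\big(s_0-O(\varepsilon)-o(1)\big)j^{2/3}.$$
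This holds for all large $j$, and $\varepsilon$ is arbitrary. This proves (B).

\section{Concluding remarks}

We have shown that the operators which distinguish $U(N+k|k)$ from $U(N)$ are exponentially rare in the confined phase and exponentially dominant in the deconfined phase. Above $T_H$, the diagrams already present for $U(N)$ carry only a fraction $e^{-kNA+o(kN)}$ of the thermal weight. In this sense {\it black hole thermodynamics measures $k$ at the first subleading order in $1/N$}.

The scope of these results should be kept in mind. They concern traces over the full algebra of gauge invariant operators, which is the algebra that defines the distinction in \cite{vafa}. The extra operators have vanishing vacuum correlators in perturbation theory, since each diagram depends only on the supertrace of the identity. If one divides them out, one returns to the operator algebra of $U(N)$.

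Statement (A) is proved at zero coupling. Statement (B) concerns a protected quantity, but its use at strong coupling assumes, as in \cite{vafa}, that the supergroup theory exists there. It also takes the charge to infinity at fixed $N$. We have not treated finite $j/N^2$.

It would be interesting to find the bulk origin of these effects. A contribution of order $N$ to the action for each unit of $k$, with the opposite sign to an instanton, suggests $k$ negative D3 branes wrapped in the Euclidean black hole. We have not derived this. Such a description would have to reproduce the coefficient $9/2$ in (\ref{cardy}), with the term linear in $k$ coming from the probe action and the quadratic term from backreaction. One can ask the same question for ABJM theory, where monopole operators would also have to be counted.

\begin{thebibliography}{99}\small
\bibitem{malda} J. Maldacena, {\it The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
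\bibitem{witten} E. Witten, {\it Anti-de Sitter space, thermal phase transition, and confinement in gauge theories}, hep-th/9803131.
\bibitem{vafa} C. Vafa, {\it Non-unitary holography}, arXiv:1409.1603.
\bibitem{ot} T. Okuda and T. Takayanagi, {\it Ghost D-branes}, hep-th/0601024.
\bibitem{dhjv} R. Dijkgraaf, B. Heidenreich, P. Jefferson and C. Vafa, {\it Negative branes, supergroups and the signature of spacetime}, arXiv:1603.05665.
\bibitem{cz} L. Cassia and M. Zabzine, {\it On refined Chern--Simons and refined ABJ matrix models}, arXiv:2107.07525, appendix C.
\bibitem{berele} A. Berele, {\it Computing super matrix invariants}, arXiv:1010.4316.
\bibitem{budzik} K. Budzik, {\it Supergroup invariants and the brane/negative brane expansion}, arXiv:2509.20451.
\bibitem{gk} A. Berele, {\it Generic verbally prime PI-algebras and their GK-dimensions}, Comm. Algebra 21 (1993) 1487.
\bibitem{ckkn} S. Choi, J. Kim, S. Kim and J. Nahmgoong, {\it Large AdS black holes from QFT}, arXiv:1810.12067.
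\bibitem{honda} M. Honda, {\it Quantum black hole entropy from 4d supersymmetric Cardy formula}, arXiv:1901.08091.
\bibitem{arash} A. Arabi Ardehali, {\it Cardy-like asymptotics of the 4d ${\cal N}=4$ index and $AdS_5$ blackholes}, arXiv:1902.06619.
\bibitem{murthy} S. Murthy, {\it The growth of the $\frac1{16}$-BPS index in 4d ${\cal N}=4$ SYM}, arXiv:2005.10843.
\bibitem{sergeev} A. N. Sergeev, {\it The tensor algebra of the identity representation as a module over the Lie superalgebras $Gl(n,m)$ and $Q(n)$}, Mat. Sb. 123 (1984) 422.
\bibitem{br} A. Berele and A. Regev, {\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987) 118.
\bibitem{mvdj} E. M. Moens and J. Van der Jeugt, {\it A determinantal formula for supersymmetric Schur polynomials}, J. Algebraic Combin. 17 (2003) 283.
\bibitem{bg} K. Budzik and D. Gaiotto, {\it Geometric quantization of the giant graviton master moduli space}, arXiv:2611.18539.
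\bibitem{sundborg} B. Sundborg, {\it The Hagedorn transition, deconfinement and ${\cal N}=4$ SYM theory}, hep-th/9908001.
\bibitem{ammpv} O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, {\it The Hagedorn/deconfinement phase transition in weakly coupled large $N$ gauge theories}, hep-th/0310285.
\bibitem{kmmr} J. Kinney, J. Maldacena, S. Minwalla and S. Raju, {\it An index for 4 dimensional super conformal theories}, hep-th/0510251.
\bibitem{ck} D. Cassani and Z. Komargodski, {\it EFT and the SUSY index on the 2nd sheet}, arXiv:2104.01464.
\bibitem{isz} C. Itzykson, H. Saleur and J.-B. Zuber, {\it Conformal invariance of nonunitary 2d models}, Europhys. Lett. 2 (1986) 91.
\bibitem{mss} M. Mari\~no, R. Schiappa and M. Schwick, {\it New instantons for matrix models}, arXiv:2210.13479.
\bibitem{hp} F. Hiai and D. Petz, {\it A large deviation theorem for the empirical eigenvalue distribution of random unitary matrices}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000) 71.
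\bibitem{gge} S. Murthy, {\it Unitary matrix models, free fermion ensembles, and the giant graviton expansion}, arXiv:2202.06897.
\bibitem{boo} A. Borodin, A. Okounkov and G. Olshanski, {\it Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. 13 (2000) 481.
\bibitem{marino} M. Mari\~no, {\it Nonperturbative effects and nonperturbative definitions in matrix models and topological strings}, arXiv:0805.3033.
\bibitem{ghlp} A. Gonz\'alez Lezcano, J. Hong, J. T. Liu and L. A. Pando Zayas, {\it Sub-leading structures in superconformal indices: subdominant saddles and logarithmic contributions}, arXiv:2007.12604.
\bibitem{am} A. Arabi Ardehali and S. Murthy, {\it The 4d superconformal index near roots of unity and 3d Chern--Simons theory}, arXiv:2104.02051.
\end{thebibliography}

\end{document}
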